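\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\hns}{\mathrm{hns}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ext}{{\textstyle\bigwedge}}

\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\title{A short proof of the convergence of Donaldson's heat flow on Gauduchon surfaces}
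\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E$ be an Hermitian holomorphic vector bundle over a compact Gauduchon surface. A theorem of McNamara and Zhao identifies the Uhlenbeck limits of Donaldson's heat flow on $E$ with the double dual of the Harder-Narasimhan-Seshadri graded sheaf. We give a short proof of this theorem. Comparing the flow with its own time translates produces the destabilizing subsheaves, and limits of holomorphic maps into exterior powers produce the isomorphism. The proof uses no blow-ups, approximate critical metrics or weakly holomorphic subbundles, and no existence theorem for Hermitian-Einstein metrics.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}
A stable holomorphic vector bundle carries an Hermitian-Einstein metric. This was proved by Donaldson \cite{Don} on projective surfaces, by Uhlenbeck and Yau \cite{UY} on K\"ahler manifolds, and by Buchdahl \cite{Buc} on surfaces with a \emph{Gauduchon metric}, that is, an Hermitian metric whose fundamental form satisfies $\partial\bar\partial\omega=0$. Donaldson obtained the metric from a heat flow. Written as an equation for unitary connections $D_t=d+A_t$ on a fixed Hermitian bundle, the flow is
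\begin{equation}
\label{eq-flow}
\frac{d}{dt}A_t=\frac{i}{2}\left(D_t''\Lambda F_{D_t}-D_t'\Lambda F_{D_t}\right).
\end{equation}
Starting from a Chern connection, it has a smooth solution for all $t\ge0$ over any compact Hermitian manifold (cf. \cite{Don,Zha,NZ}).

When the bundle is not stable, the flow is expected to break it into its stable factors. This goes back to Atiyah-Bott \cite{AB} and Bando-Siu \cite{BS}. It was proved by Daskalopoulos \cite{Das} on curves, by Daskalopoulos and Wentworth \cite{DW} on K\"ahler surfaces, and by Jacob \cite{Jac} and Sibley \cite{Sib} on K\"ahler manifolds. Our purpose is to give a simpler proof of the version for Gauduchon surfaces, which is due to McNamara and Zhao \cite{MZ}.

\begin{thm*}[main theorem]
Let $(X,g)$ be a compact Gauduchon surface, $(E,\bar\partial,H)$ an Hermitian holomorphic vector bundle over $X$, and $D_t$ the solution of \eqref{eq-flow} with $D_0''=\bar\partial$. Every sequence $t_j\to\infty$ has a subsequence for which one can find a finite set $Z^{\an}\subset X$ and a smooth Hermitian bundle $E_\infty$ over $X$, with a smooth integrable unitary connection $D_\infty$, such that
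\begin{enumerate}[(i)]
\item $(E_\infty,D_\infty'')\cong\Gr^{\hns}(E,\bar\partial)^{**}$ as holomorphic bundles;
\item over $X-Z^{\an}$ there are isometries $u_j:E_\infty\to E$ which are smooth, and so of class $W^{2,p}_{\loc}$ for every $p$;
\item $u_j^*D_{t_j}\to D_\infty$ on $X-Z^{\an}$ weakly in $W^{1,p}_{\loc}$ for every $p<\infty$, and so in $L^2_{\loc}$.
\end{enumerate}
\end{thm*}

\noindent
As always in Uhlenbeck convergence, the isometries depend on $j$ (cf. \cite[Defn. 2.1]{MZ}). Once a limit has been constructed, two things remain to be shown. The earlier proofs treat them as follows.
\begin{enumerate}[(i)]
\item \emph{The limit has the Harder-Narasimhan type of $E$.} In \cite{DW,MZ} the filtration of $E$ is resolved by blowing up, an approximately critical metric is built from Hermitian-Einstein metrics on the factors, and a continuity argument passes from this initial metric to the given one. The most recent proof, by Chen, Li, Zhang and Zhang \cite{CLZZ}, covers Gauduchon astheno-K\"ahler manifolds of any dimension and needs no blow-ups for this step. It compares the given flow with flows that start at the approximately critical metrics of \cite{LZZ}. These come from a second nonlinear equation, together with the Uhlenbeck-Yau regularity theorem for weakly holomorphic subbundles.
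\item \emph{The limit has the stable factors of $E$.} In \cite[Thm. 5.1]{DW}, on which \cite{MZ} relies, the factors are split off one at a time. The induction passes to quotient sheaves, whose metrics are singular.
\end{enumerate}

We replace both arguments. Let $w_t$ be the complex gauge transformation taking $D_0$ to $D_t$, and let $\lambda_1\ge\dots\ge\lambda_r$ be the eigenvalues of $i\Lambda F_{D_\infty}$. For (i), we compare the flow with itself at a later time. The $L^2$-norm of $\ext^k(w_tw_{t+s}^{-1})$ is non-increasing in $t$, and comparing $t=0$ with $t=\infty$ gives
$$
\|\ext^kw_s^{-1}\|_{L^2}^2\ge e^{s(\lambda_1+\dots+\lambda_k)}.
$$
If $\lambda_k>\lambda_{k+1}$, this growth forces a normalized limit of $\ext^kw_s^{-1}$ to define a subsheaf of $E$ of rank $k$ and degree at least $\lambda_1+\dots+\lambda_k$. For (ii), we encode the whole filtration by holomorphic maps from vector bundles into exterior powers of $E$, and pass to the limit in all these maps at once. No singular metric appears.

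In \S1 we prove the estimates along the flow, including the comparison above (Prop. \ref{prop-growth}). In \S2 we construct the Uhlenbeck limit, and in \S3 we identify it. The only nonlinear results that we quote, apart from the existence of the flow, are Uhlenbeck's local theorems on gauge fixing and removable singularities. The second theorem of \cite{MZ}, on approximate critical Hermitian structures, comes out as a consequence (Cor. \ref{cor-approx}).

Several of the ingredients are borrowed. The fact that two solutions of the flow do not move apart, and the use of normalized limits of holomorphic maps, are due to Donaldson \cite{Don}. The estimates of Prop. \ref{prop-estimates} are essentially known (cf. \cite{MZ,NZ,CLZZ}), and \S2 follows the standard compactness argument (cf. \cite{Don,Buc,DK}). Replacing a subsheaf by its determinant line in an exterior power is a classical device in proving that Hermitian-Einstein bundles are semi-stable (cf. \cite{Kob}). Finally, the model for (i) is the principle that the gradient flow of a convex function escapes to infinity at a rate given by the limit of its gradient (cf. \cite{Xia,HS}). What we believe to be new is Prop. \ref{prop-growth}, with its use in Prop. \ref{prop-type}, and the proof of Prop. \ref{prop-identify}.

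\section{Estimates along Donaldson's heat flow}
\subsection{}
\label{subsec-prep}
Throughout, $(X,g)$ is a compact connected Gauduchon surface. We write $\int_X$ for the average over $X$, and $\|\cdot\|$ for the corresponding $L^2$-norm. Bundle maps carry the Hilbert-Schmidt norm. The operator $\Delta=i\Lambda\partial\bar\partial$ on functions is elliptic and obeys the maximum principle, and the Gauduchon condition says that $\int_X\Delta f=0$ for all $f$. We need two facts from the linear theory.
\begin{enumerate}[(a)]
\item The equation $\Delta f=h$ is solvable whenever $\int_Xh=0$. Indeed, $\Delta$ has index zero and its kernel consists of the constants.
\item If $f\ge0$ and $\Delta f\ge-Cf$, then $\sup f\le C'\int_Xf$, where $C'$ depends only on $C$ and $g$ (cf. \cite[Thm. 9.20]{GT}).
\end{enumerate}

The \emph{mean curvature} of an Hermitian holomorphic bundle $V$, with Chern connection $D$, is the self-adjoint endomorphism $K=i\Lambda F_D$. We put $\deg V=\int_X\tr K$. This does not depend on the metric of $V$, and is the usual degree up to a fixed positive factor. The mean curvature of $\Hom(V,V')$ is $f\mapsto K'f-fK$. That of $\ext^kV$ is the derivation $K^{(k)}$ induced by $K$, whose eigenvalues are the sums of $k$ eigenvalues of $K$. A holomorphic section $s$ of $V$ satisfies the Bochner formula
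\begin{equation}
\label{eq-bochner}
\Delta|s|^2=|Ds|^2-\langle Ks,s\rangle.
\end{equation}

\begin{lem}
\label{lem-vanishing}
Suppose that $V$ has mean curvature $K\le c\,\II$ for a constant $c$, and let $\sigma:L\to V$ be a nonzero holomorphic map from a line bundle. Then $\deg L\le c$. If equality holds, then $\sigma$ vanishes nowhere and its image is a parallel subbundle.
\end{lem}
\begin{proof}
By (a), $L$ has a metric whose mean curvature is the constant $\deg L$. Integrating \eqref{eq-bochner} for $\Hom(L,V)$ gives $\|D\sigma\|^2\le(c-\deg L)\|\sigma\|^2$. So $\deg L\le c$, and $D\sigma=0$ in the case of equality.
\end{proof}

\subsection{}
Let $E$ have rank $r$, let $D_t$ solve \eqref{eq-flow}, and write $F_t=F_{D_t}$ and $K_t=i\Lambda F_t$. A dot denotes the time derivative, so the flow reads $\dot A=\frac12(D''K-D'K)$. Define automorphisms $w_t$ of the smooth bundle $E$ by
\begin{equation}
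\label{eq-w}
\dot w_t=-\tfrac12K_tw_t,\qquad w_0=\II.
\end{equation}
The operator $B_t=D_t''\circ w_t-w_t\circ D_0''$ satisfies $\dot B_t=-\frac12K_tB_t$ and $B_0=0$, so it vanishes. Hence $D_t$ is integrable, and $w_t$ is a holomorphic isomorphism from $E_0=(E,\bar\partial)$ to $E_t:=(E,D_t'')$. Each $E_t$ carries the fixed metric $H$.

We have $\dot F=D\dot A=\frac12(D'D''-D''D')K$ and $i\Lambda(D'D''+D''D')K=[K,K]=0$. Therefore
\begin{equation}
\label{eq-heat}
\dot K=i\Lambda D'D''K.
\end{equation}

\begin{prop}
\label{prop-estimates}
Along the flow,
\begin{enumerate}[(i)]
\item $\sup_X|K_t|$ and $\|F_t\|$ are bounded;
\item $\int_X\tr K_t^m$ has a limit as $t\to\infty$, for every integer $m\ge1$;
\item $\|D_tK_t\|\to0$ as $t\to\infty$, and $\int_0^\infty\|\dot K_t\|^2\,dt<\infty$.
\end{enumerate}
\end{prop}
\begin{proof}
By \eqref{eq-heat}, $(\partial_t-\Delta)|K|^2=-|DK|^2$. The maximum principle bounds $|K|$, and integration gives
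\begin{equation}
\label{eq-finite}
\int_0^\infty\|D_tK_t\|^2\,dt\le\|K_0\|^2.
\end{equation}
Since $F$ has type $(1,1)$, its self-dual part is $F^+=-\frac i2K\omega$, and $\tr(F\wedge F)=(|F|^2-|K|^2)\,dV_g$. By Chern-Weil theory $\|F_t\|^2-\|K_t\|^2$ is constant. This proves (i).

By \eqref{eq-heat} and (i), $|(\partial_t-\Delta)\tr K^m|\le C_m|DK|^2$. So the time derivative of $\int_X\tr K^m$ is integrable by \eqref{eq-finite}, which proves (ii).

For (iii), put $y=\|D''K\|^2=\frac12\|DK\|^2$. We have $\partial_t(D''K)=D''\dot K+\frac12[D''K,K]$. Stokes' theorem gives $(D'')^*=-i\Lambda D'+\tau$ on $(0,1)$-forms, where $\tau$ is an operator of order zero depending only on $g$. Thus $(D'')^*D''K=-\dot K+\tau(D''K)$, and
$$
\dot y\le-2\|\dot K\|^2+C\|\dot K\|\,y^{1/2}+Cy\le-\|\dot K\|^2+C'y.
$$
As $y$ is integrable, so is $\|\dot K\|^2$. Moreover $y(t)\le y(s)+C'\int_s^\infty y$ for $t\ge s$, and $\liminf y=0$. Hence $y\to0$.
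\end{proof}

\subsection{}
The next proposition is the main point of the proof. Fix $1\le k\le r$, and put $W_t=\ext^kw_t$.

\begin{prop}
\label{prop-growth}
For every $s\ge0$,
$$
\|W_s^{-1}\|^2\ge\limsup_{t\to\infty}\int_X\tr\exp\big(sK_t^{(k)}\big).
$$
\end{prop}
\begin{proof}
We drop the superscript $(k)$. Consider the holomorphic map
$$
\Phi=\Phi_{t,s}=W_tW_{t+s}^{-1}:\ext^kE_{t+s}\longrightarrow\ext^kE_t.
$$
By \eqref{eq-w},
$$
\partial_t\Phi=-\tfrac12(K_t\Phi-\Phi K_{t+s}),\qquad\partial_s\Phi=\tfrac12\Phi K_{t+s}.
$$
The expression in parentheses is the mean curvature of $\Hom(\ext^kE_{t+s},\ext^kE_t)$ applied to $\Phi$. So \eqref{eq-bochner} gives $(\partial_t-\Delta)|\Phi|^2=-|D\Phi|^2$. Integrating over $X$, we see that $\|\Phi_{t,s}\|$ is non-increasing in $t$. In particular
\begin{equation}
\label{eq-monotone}
\|W_s^{-1}\|=\|\Phi_{0,s}\|\ge\|\Phi_{t,s}\|,\quad\forall t\ge0.
\end{equation}

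Since $\Phi_{t,0}=\II$ and $K$ is bounded, the equation in $s$ gives $|\Phi_{t,s}|\le Ce^{Cs}$. It also gives
$$
\partial_s\big(\Phi_{t,s}\,e^{-sK_t/2}\big)=\tfrac12\Phi_{t,s}(K_{t+s}-K_t)\,e^{-sK_t/2}.
$$
Hence, with constants that depend on $s$ but not on $t$,
$$
\big\|\Phi_{t,s}-e^{sK_t/2}\big\|\le C_s\sup_{0\le s'\le s}\|K_{t+s'}-K_t\|\le C_s'\Big(\int_t^\infty\|\dot K\|^2\Big)^{1/2}.
$$
This tends to zero as $t\to\infty$ by Prop. \ref{prop-estimates}(iii). As $\|e^{sK_t/2}\|^2=\int_X\tr e^{sK_t}$, the claim follows from \eqref{eq-monotone}.
\end{proof}

\section{Uhlenbeck limits and holomorphic maps}
\subsection{}
We use the following two theorems of Uhlenbeck. In both, $B$ is the open unit ball of $\RR^4$.
\begin{enumerate}[(U1)]
\item (\cite{Uhl-a}; \cite[Thm. 2.3.7]{DK}.) There are constants $\varepsilon_0,M>0$ with the following property. If a smooth unitary connection of rank $r$ over the Euclidean ball $\overline B$ has $\|F\|_{L^2}<\varepsilon_0$, then in some smooth unitary frame over $B$ its connection form satisfies $d^*A=0$ and $\|A\|_{W^{1,2}}\le M\|F\|_{L^2}$.
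\item (\cite{Uhl-r}; \cite[Thm. 4.4.12]{DK}.) Suppose that a smooth unitary connection over $B-\{0\}$ is anti-self-dual for a smooth metric on $B$, and has $F\in L^2$. Then the Hermitian bundle and the connection extend smoothly over $B$.
\end{enumerate}

\begin{defn}
\label{defn-limit}
Let $D_j$ be unitary connections on $(E,H)$, and let $D_\infty$ be a smooth unitary connection on an Hermitian bundle $E_\infty$ over $X$. We call $(E_\infty,D_\infty)$ an \emph{Uhlenbeck limit} of $D_j$ if there are a finite set $Z^{\an}\subset X$ and smooth isometries $u_j:E_\infty\to E$ over $X-Z^{\an}$ such that $u_j^*D_j\to D_\infty$ weakly in $W^{1,p}_{\loc}(X-Z^{\an})$ for every $p<\infty$. The convergence is then also locally uniform.
\end{defn}

\begin{prop}
\label{prop-limit}
Every sequence $t_j\to\infty$ has a subsequence along which $D_j=D_{t_j}$ has an Uhlenbeck limit $(E_\infty,D_\infty)$. The connection $D_\infty$ is integrable, its mean curvature $K_\infty$ is parallel, and $u_j^{-1}K_{t_j}u_j\to K_\infty$ in $L^p(X)$ for every $p<\infty$.
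\end{prop}
\begin{proof}
We write $F_j,K_j$ for $F_{t_j},K_{t_j}$, and use Prop. \ref{prop-estimates} throughout.

\emph{Step 1: local bounds.} We may assume that the measures $|F_j|^2dV_g$ converge weakly. Let $Z^{\an}$ be the finite set of points to which the limit gives mass at least $\varepsilon$, where $\varepsilon>0$ is a small constant depending only on $r$. Any other point is the center of a small coordinate ball $B$, with closure disjoint from $Z^{\an}$, on which $F_j$ has energy less than $\varepsilon$ for large $j$. Energy and self-duality are scale invariant. So we may take $B$ to be the unit ball, with $g$ as uniformly close to the Euclidean metric as we like. By (U1) there are frames in which $\|A_j\|_{L^4}\le C\sqrt\varepsilon$ and
\begin{equation}
\label{eq-elliptic}
d^*A_j=0,\qquad d^+A_j=-\tfrac i2K_j\omega-(A_j\wedge A_j)^+.
\end{equation}
Here $d^*$ is Euclidean and $+$ refers to $g$. The operator $d^*\oplus d^+$ is elliptic, and its coefficients are close to the Euclidean ones. For $\chi\in C_0^\infty(B)$, the Calder\'on-Zygmund inequality therefore gives
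$$
\|\chi A_j\|_{W^{1,3}}\le C\|A_j\|_{L^4}\|\chi A_j\|_{L^{12}}+C_\chi,
$$
where $C$ depends only on $r$, and $C_\chi$ is independent of $j$. Since $W^{1,3}\hookrightarrow L^{12}$, the first term on the right is absorbed when $\varepsilon$ is small. Thus $A_j$ is bounded in $L^{12}_{\loc}$. Then \eqref{eq-elliptic} bounds $A_j$ in $W^{1,6}_{\loc}\subset L^\infty_{\loc}$, and then in $W^{1,p}_{\loc}$ for every $p<\infty$.

\emph{Step 2: local limits.} The forms $dK_j=D_jK_j-[A_j,K_j]$ are bounded in $L^2_{\loc}(B)$. Along a subsequence, $A_j\to A$ weakly in every $W^{1,p}_{\loc}$ and $K_j\to K$ in $L^2_{\loc}$. The curvatures converge weakly, so $F_A$ has type $(1,1)$ and $K=i\Lambda F_A$. The pair $(A,K)$ satisfies \eqref{eq-elliptic}, and also $dK=-[A,K]$ because $\|D_jK_j\|\to0$. In particular $K\in W^{1,p}_{\loc}$. For $m\ge1$ and $p>4$, these equations improve $A,K\in W^{m,p}_{\loc}$ to $A,K\in W^{m+1,p}_{\loc}$. Hence $A$ is smooth.

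\emph{Step 3: patching.} Cover $X-Z^{\an}$ by countably many such balls $B_\alpha$. The unitary transition functions between the frames satisfy $d\gamma_{\alpha\beta,j}=\gamma_{\alpha\beta,j}A_{\beta,j}-A_{\alpha,j}\gamma_{\alpha\beta,j}$, so they are bounded in every $W^{2,p}_{\loc}$. Pass to a diagonal subsequence along which they converge weakly and Step 2 applies on every ball. The limiting transition functions are smooth, by the same equation, and they define $(E_\infty,D_\infty)$ over $X-Z^{\an}$.

The frames give isometries $u_{\alpha,j}:E_\infty\to E$ over $B_\alpha$ such that $u_{\alpha,j}^*D_j\to D_\infty$ weakly in $W^{1,p}_{\loc}$ and $u_{\alpha,j}^{-1}u_{\beta,j}\to\II$ weakly in $W^{2,p}_{\loc}$. With a partition of unity $\chi_\alpha$, put
$$
v_j=\sum_\alpha\chi_\alpha u_{\alpha,j},\qquad u_j=v_j(v_j^*v_j)^{-1/2}.
$$
For large $j$, this defines a smooth isometry $u_j$ outside balls about $Z^{\an}$ whose radii tend to zero. We have $u_{\alpha,j}^{-1}u_j\to\II$ weakly in $W^{2,p}_{\loc}$, so $u_j^*D_j\to D_\infty$ as required. A punctured ball is the product of a sphere and an interval. So, after doubling the radii, we may extend $u_j$ along rays to a smooth isometry over all of $X-Z^{\an}$. The convergence of $K_j$ in $L^p(X)$ follows from Step 2 and the uniform bound on $K_j$.

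\emph{Step 4: extension.} The connection $D_\infty$ has finite energy, by weak lower semicontinuity. As $K_\infty$ is parallel, its eigenvalues are constant and $E_\infty$ is the orthogonal sum of parallel eigenbundles. By \S\ref{subsec-prep}(a), there is a smooth real function $\varphi$ on $X$ with $\Delta\varphi=1$ near $Z^{\an}$. On the eigenbundle with eigenvalue $\lambda$, the unitary connection $D_\infty+\frac\lambda2(\partial\varphi-\bar\partial\varphi)$ has curvature $F_{D_\infty}-\lambda\,\partial\bar\partial\varphi$. Near $Z^{\an}$ this form has type $(1,1)$ and is killed by $\Lambda$, so it is anti-self-dual. By (U2) the modified connection extends across $Z^{\an}$, and hence so does $D_\infty$. The extension is integrable and has parallel mean curvature, by continuity.
\end{proof}

\begin{cor}
\label{cor-spectrum}
The eigenvalues $\lambda_1\ge\dots\ge\lambda_r$ of $K_\infty$ are the same for all the limits given by Prop. \ref{prop-limit}. If $\ell_k=\lambda_1+\dots+\lambda_k$, then
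\begin{equation}
\label{eq-growth}
\log\|\ext^kw_s^{-1}\|^2\ge s\,\ell_k,\quad\forall s\ge0.
\end{equation}
\end{cor}
\begin{proof}
The power sums $\sum_a\lambda_a^m$ are the limits in Prop. \ref{prop-estimates}(ii), and they determine the eigenvalues. By Prop. \ref{prop-growth}, $\|\ext^kw_s^{-1}\|^2\ge\tr\exp(sK_\infty^{(k)})\ge e^{s\ell_k}$.
\end{proof}

\subsection{}
Holomorphic maps survive in the limit. In the next lemma, $t_j$ is a subsequence as in Prop. \ref{prop-limit}, and we use $u_j$ to identify $E$ with $E_\infty$ over $X-Z^{\an}$.

\begin{lem}
\label{lem-maps}
Let $V$ be a fixed Hermitian holomorphic bundle over $X$, and let $f_j:V\to\ext^kE_{t_j}$ be holomorphic maps with $\|f_j\|=1$. Then the $f_j$ are uniformly bounded, and a subsequence converges locally uniformly on $X-Z^{\an}$ to a holomorphic map $f:V\to\ext^kE_\infty$, defined on all of $X$, with $\|f\|=1$. The same holds for maps $\ext^kE_{t_j}\to V$.
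\end{lem}
\begin{proof}
The mean curvatures are uniformly bounded, so $\Delta|f_j|^2\ge-C|f_j|^2$ by \eqref{eq-bochner}. By \S\ref{subsec-prep}(b), the $f_j$ are uniformly bounded. Since the connections converge, $D_\infty''f_j\to0$ locally uniformly on $X-Z^{\an}$. The interior estimates for $D_\infty''$ then bound $f_j$ in $W^{1,p}_{\loc}$ for $p>4$. So a subsequence converges locally uniformly to a holomorphic map $f$, which extends over $Z^{\an}$ by Hartogs' theorem. Dominated convergence gives $\|f\|=1$.
\end{proof}

\section{Identifying the limit with the graded sheaf}
\subsection{}
From now on $E$ denotes the holomorphic bundle $(E,\bar\partial)$. We recall some facts about coherent sheaves (cf. \cite[Ch. V]{Kob}, and \cite{Bru} for Gauduchon metrics). The degree of a sheaf is that of its determinant line bundle, and is additive in exact sequences. The slope is $\mu=\deg/\rank$. On a surface, a torsion-free sheaf $Q$ is locally free outside a finite set. Its double dual $Q^{**}$ is a vector bundle of the same degree, which is stable if $Q$ is. A \emph{Harder-Narasimhan-Seshadri filtration} is a filtration
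$$
0=S_0\subset S_1\subset\dots\subset S_l=E
$$
whose quotients $Q_i=S_i/S_{i-1}$ are torsion-free and stable, with $\mu(Q_1)\ge\dots\ge\mu(Q_l)$. We fix one, so that $\Gr^{\hns}(E)^{**}=\bigoplus_iQ_i^{**}$. The $S_i$ are subbundles outside a finite set $Z^{\alg}$.

Let $\mu_1\ge\dots\ge\mu_r$ be the list in which each $\mu(Q_i)$ is repeated $\rank Q_i$ times. Put
$$
m_k=\mu_1+\dots+\mu_k,\qquad k_i=\rank S_i,\qquad L_i=\det S_i.
$$
Then $\deg L_i=m_{k_i}$. We call an element of an exterior power \emph{decomposable} if it has the form $v_1\wedge\dots\wedge v_k$, possibly zero. The decomposable elements form a closed cone.

\begin{lem}
\label{lem-plucker}
If $L$ is a line bundle and $\sigma:L\to\ext^kE$ is a nonzero holomorphic map with decomposable values, then $\deg L\le m_k$.
\end{lem}
\begin{proof}
Let $S$ be the kernel of the sheaf map $E\to L^*\otimes\ext^{k+1}E$, $v\mapsto\sigma\wedge v$. It has rank $k$ and $E/S$ is torsion-free, so $S$ is a subbundle outside a finite set. There $\sigma$ takes its values in $\ext^kS$. By Hartogs' theorem we obtain a nonzero map $L\to\det S$ on $X$. Give $\det S$ a metric of constant mean curvature. Then Lem. \ref{lem-vanishing} shows that $\deg L\le\deg S$.

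The sheaf $(S\cap S_i)/(S\cap S_{i-1})$ embeds in $Q_i$. So it has rank $n_i\le\rank Q_i$ and degree at most $n_i\mu(Q_i)$. Since $\sum n_i=k$, we get $\deg S\le\sum n_i\mu(Q_i)\le m_k$.
\end{proof}

\begin{prop}
\label{prop-type}
For $1\le k\le r$, we have $\ell_k\le m_k$.
\end{prop}
\begin{proof}
Put $\ell_0=m_0=0$. The function $k\mapsto m_k$ is concave, and $k\mapsto\ell_k$ is affine between the indices at which $\lambda_k>\lambda_{k+1}$. So we may assume that $\lambda_k>\lambda_{k+1}$ or $k=r$.

Let $W_s=\ext^kw_s$, and let $\phi_s=W_s^{-1}/\|W_s^{-1}\|$, a holomorphic map $\ext^kE_s\to\ext^kE$. By \eqref{eq-w},
$$
\frac{d}{ds}\log\|W_s^{-1}\|^2=\int_X\langle\phi_sK_s^{(k)},\phi_s\rangle.
$$
By \eqref{eq-growth}, there is a sequence $s_j\to\infty$ along which the lower limit of this quantity is at least $\ell_k$. Apply Prop. \ref{prop-limit} and Lem. \ref{lem-maps} to this sequence. We obtain a limit $E_\infty$ and a holomorphic map $\phi:\ext^kE_\infty\to\ext^kE$ with
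\begin{equation}
\label{eq-rayleigh}
\|\phi\|=1,\qquad\int_X\langle\phi K_\infty^{(k)},\phi\rangle\ge\ell_k.
\end{equation}
As a limit of multiples of exterior powers of linear maps, $\phi$ sends decomposable elements to decomposable elements.

By Cor. \ref{cor-spectrum}, the largest eigenvalue of $K_\infty^{(k)}$ is $\ell_k$. By our choice of $k$, its eigenbundle is the line bundle $L=\ext^kT$, where $T\subset E_\infty$ is the sum of the eigenbundles of $K_\infty$ for $\lambda_1,\dots,\lambda_k$. The bundle $L$ is parallel, hence holomorphic, and has degree $\ell_k$. If $\phi$ vanished on $L$, the integral in \eqref{eq-rayleigh} would be less than $\ell_k$. So Lem. \ref{lem-plucker} applies to $\phi|_L$, and gives $\ell_k\le m_k$.
\end{proof}

\subsection{}
We now let the filtration flow. Over $X-Z^{\alg}$ there are injective holomorphic bundle maps
$$
\sigma_i:L_i\to\ext^{k_i}E,\qquad\theta_i:L_{i-1}\otimes Q_i^{**}\to\ext^{k_{i-1}+1}E.
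$$
Here $\sigma_i$ is induced by the inclusion of $S_i$, and $\theta_i(\xi\otimes[v])=\sigma_{i-1}(\xi)\wedge v$ for $v\in S_i$, with $L_0=\mathcal O_X$ and $\sigma_0=1$. Their sources and targets are vector bundles on $X$, so they extend to $X$ by Hartogs' theorem.

\begin{prop}
\label{prop-identify}
Let $(E_\infty,D_\infty)$ be any limit given by Prop. \ref{prop-limit}. Then $E_\infty=R_1\oplus\dots\oplus R_l$ is an orthogonal sum of parallel subbundles, such that $K_\infty=\mu(Q_i)\II$ on $R_i$, and $R_i$ is holomorphically isomorphic to $Q_i^{**}$.
\end{prop}
\begin{proof}
Compose $\sigma_i$ and $\theta_i$ with the exterior powers of $w_{t_j}$, and divide by the $L^2$-norms, taken for fixed smooth metrics on the sources. By Lem. \ref{lem-maps}, along a subsequence these maps converge to nonzero holomorphic maps
$$
\hat\sigma_i:L_i\to\ext^{k_i}E_\infty,\qquad\hat\theta_i:L_{i-1}\otimes Q_i^{**}\to\ext^{k_{i-1}+1}E_\infty.
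$$

\emph{Step 1: the splitting.} By Prop. \ref{prop-type}, the mean curvature of $\ext^{k_i}E_\infty$ is at most $m_{k_i}=\deg L_i$. This is the case of equality in Lem. \ref{lem-vanishing}. So $\hat\sigma_i$ vanishes nowhere, and its image is parallel. Its values are decomposable, so this image is $\det T_i$ for a parallel subbundle $T_i\subset E_\infty$ of rank $k_i$. In particular $\det T_i\cong L_i$.

On $U=X-(Z^{\an}\cup Z^{\alg})$, consider the subbundles $S_{i,j}=u_j^{-1}w_{t_j}(S_i)$ of $E_\infty$. Since $\hat\sigma_i$ does not vanish,
\begin{equation}
\label{eq-flags}
S_{i,j}\to T_i\quad\text{in the Grassmannian, at every point of }U.
\end{equation}
Hence $0=T_0\subset T_1\subset\dots\subset T_l=E_\infty$. Let $R_i$ be the orthogonal complement of $T_{i-1}$ in $T_i$. It is parallel, hence holomorphic, and has the same rank and degree as $Q_i$.

\emph{Step 2: the mean curvature.} The endomorphism $K_\infty$ preserves each $R_i$, and its trace on $T_{i-1}$ is the constant $\deg T_{i-1}=m_{k_{i-1}}$. If $\nu$ is an eigenvalue of $K_\infty$ on $R_i$, then $m_{k_{i-1}}+\nu$ is a sum of $k_{i-1}+1$ eigenvalues of $K_\infty$. By Prop. \ref{prop-type},
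$$
m_{k_{i-1}}+\nu\le m_{k_{i-1}+1}=m_{k_{i-1}}+\mu(Q_i).
$$
So $\nu\le\mu(Q_i)$. The average of these eigenvalues is $\mu(R_i)=\mu(Q_i)$, and therefore $K_\infty=\mu(Q_i)\II$ on $R_i$.

\emph{Step 3: the isomorphism.} Over $U$, the $j$th map in the sequence defining $\hat\theta_i$ takes its values in $\det S_{i-1,j}\wedge S_{i,j}$. By \eqref{eq-flags} and continuity, $\hat\theta_i$ takes its values in the holomorphic subbundle
$$
\det T_{i-1}\wedge T_i\cong\det T_{i-1}\otimes R_i\cong L_{i-1}\otimes R_i.
$$
Cancelling $L_{i-1}$, we obtain a nonzero holomorphic map $f_i:Q_i^{**}\to R_i$. Let $I$ be its image sheaf and $q=\rank I$. Lem. \ref{lem-vanishing}, applied to $\det I\to\ext^qR_i$, gives $\mu(I)\le\mu(Q_i)$. On the other hand, a quotient of the stable bundle $Q_i^{**}$ with smaller positive rank has strictly larger slope. Hence $q=\rank Q_i$, and $\det f_i$ is a nonzero map between line bundles of the same degree. By Lem. \ref{lem-vanishing} again, $\det f_i$ vanishes nowhere. Thus $f_i$ is an isomorphism.
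\end{proof}

\begin{proof}[Proof of the main theorem]
Given $t_j\to\infty$, Prop. \ref{prop-limit} provides the subsequence, the set $Z^{\an}$, the limit $(E_\infty,D_\infty)$, and isometries satisfying (ii) and (iii). By Prop. \ref{prop-identify}, $(E_\infty,D_\infty'')\cong\bigoplus_iQ_i^{**}=\Gr^{\hns}(E,\bar\partial)^{**}$, which is (i).
\end{proof}

\subsection{}
Given a metric $H'$ on $E$, let $\pi_i$ be the $H'$-orthogonal projection onto $S_i$, defined outside $Z^{\alg}$, and put $\Psi(H')=\sum_i\mu(Q_i)(\pi_i-\pi_{i-1})$. Following \cite{DW}, one calls $H'$ an \emph{$L^p$-$\delta$-approximate critical Hermitian structure} if its mean curvature is within $\delta$ of $\Psi(H')$ in $L^p$, the norm being taken with respect to $H'$.

\begin{cor}
\label{cor-approx}
Let $1\le p<\infty$ and $\delta>0$. For all large $t$, the metric $H_t=H(w_t\,\cdot,w_t\,\cdot)$ is an $L^p$-$\delta$-approximate critical Hermitian structure on $E$.
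\end{cor}
\begin{proof}
The map $w_t$ is a holomorphic isometry from $(E,H_t)$ to $(E_t,H)$. So we must show that $K_t-\Psi_t\to0$ in $L^p$, where $\Psi_t=w_t\Psi(H_t)w_t^{-1}$. Any sequence $t_j\to\infty$ has a subsequence as in the proof of Prop. \ref{prop-identify}. Along it, $u_j^{-1}\Psi_{t_j}u_j\to K_\infty$ boundedly and almost everywhere, by \eqref{eq-flags} and Step 2 of that proof. Also $u_j^{-1}K_{t_j}u_j\to K_\infty$ in $L^p$, by Prop. \ref{prop-limit}. The claim follows.
\end{proof}

\begin{rem}
If $E$ is stable, Prop. \ref{prop-identify} says that $E\cong E_\infty$ and $K_\infty=\mu(E)\II$. Thus Buchdahl's existence theorem \cite{Buc}, which is an input in \cite{MZ}, is here a special case of the conclusion.
\end{rem}

\end{document}
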